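# Testing Conditional Independence of Quantum States

Claude

*Autonomous unpublished manuscript*

## Abstract

Given copies of an unknown state $\rho_{ABC}$ with local dimensions $d_A,d_B,d_C$, we want to decide whether $A$ and $C$ are conditionally independent given $B$, or whether $\rho$ is $\varepsilon$-far in trace distance from all such states. When $A$ and $C$ are bits and $B$ is classical with $d$ values, Canonne, Diakonikolas, Kane and Stewart showed that $\Theta(d^{6/7})$ samples are needed at constant $\varepsilon$, polynomially fewer than for learning.

We show that this saving disappears when $B$ is quantum. Even if $A$ and $C$ are classical bits, the sample complexity is
$$\widetilde\Theta(d_B^2/\varepsilon^2),$$
the cost of full tomography. Distinguishing conditional mutual information $0$ from at least $\varepsilon$ takes $\widetilde\Theta(d_B^2/\varepsilon)$ copies, for every $\varepsilon$ up to $0.99$ bits. For arbitrary dimensions we give a tester using $\widetilde O(d_Ad_B^2d_C/\varepsilon^2)$ copies, and none of these four exponents can be lowered.

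The proofs rest on two general tools: (1) a moment-matching theorem for tuples of noncommuting matrices, and (2) a closeness tester for $D$-dimensional states that reaches soundness error $e^{-K}$ with $O(D\sqrt K/\varepsilon^2)$ copies, for all $1\le K\le D^2$.

## 1 Introduction

### 1.1 Background

An experiment outputs two bits $A$ and $C$ and leaves behind a register $B$ of qubits. The bits are correlated, and we suspect that the register accounts for all of the correlation. How many runs does it take to check this? The hypothesis is the quantum form of conditional independence.

**Definition 1.1 (Conditional Independence).** Let $S$ be the von Neumann entropy in bits. Systems $A$ and $C$ are *conditionally independent given $B$* in the state $\rho_{ABC}$ if
$$I(A:C|B):=S(AB)+S(BC)-S(B)-S(ABC)=0 .$$
Such a state is called a *quantum Markov chain*.

Markov chains are the equality cases of strong subadditivity. They are exactly the states in which a lost system $C$ can be rebuilt by acting on $B$ alone [HJPW04, FR15]. They also underlie quantum graphical models [LP08].

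Any property of a $D$-dimensional state can be tested by tomography, with $O(D^2/\varepsilon^2)$ copies [OW16]. For several basic properties this is quadratically wasteful. Mixedness [OW15], closeness [BOW19] and independence [Yu19] can all be tested with $O(D/\varepsilon^2)$ copies.

For classical distributions, Canonne, Diakonikolas, Kane and Stewart [CDKS18] proved that conditional independence is also polynomially cheaper to test than to learn. Seyfried, Sen and Tomamichel [SST25] obtained similar results for conditional mutual information. Yu [Yu19] extended the tester of [CDKS18] to quantum $A$ and $C$, keeping $B$ classical.

Less is known when $B$ is quantum. Learning and certification of states *promised* to be Markov chains are studied in [GY25, SST26]. Gao and Yu [GY25] also distinguish Markov chains from states that are $\varepsilon$-far from their Petz reconstruction, using $\widetilde O(d_Ad_B^3d_C\min(d_A,d_C)^2/\varepsilon^2)$ copies. This beats tomography only when one outer system is larger than the other two systems together. We know of no earlier lower bound that is superlinear in $d_B$.

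### 1.2 Our Contributions

Let $\mathcal M$ be the set of Markov chains on $ABC$, and let $d_{\rm tr}(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. A tester may measure all of its copies jointly.

> $\mathcal T(d_A,d_B,d_C,\varepsilon)$: Given copies of $\rho_{ABC}$, decide with probability at least $2/3$ which case holds.
> - Completeness: $\rho\in\mathcal M$.
> - Soundness: $d_{\rm tr}(\rho,\mathcal M)\ge\varepsilon$.

Our main result settles the case of binary outer systems, the prototypical setting of [CDKS18], up to logarithmic factors.

**Theorem 1.2.** *For all large $d$ and all $0<\varepsilon\le1/20$, every tester for $\mathcal T(2,d,2,\varepsilon)$ uses at least*
$$\frac{d^2}{\varepsilon^2\,(\log d)^{O(1)}}$$
*copies, even if $A$ and $C$ are promised to be classical. Tomography solves the problem with $O(d^2/\varepsilon^2)$ copies.*

For a register of $q$ qubits and constant $\varepsilon$, the cost is therefore $4^q/\mathrm{poly}(q)$. For $q$ classical bits it is $\Theta(2^{6q/7})$. The problem stays hard when the conditional dependence is almost the largest possible, which is one bit.

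**Theorem 1.3.** *Let $A$ and $C$ be classical bits and let $d_B=d$ be large. For all $0<\varepsilon\le0.99$, distinguishing $I(A:C|B)=0$ from $I(A:C|B)\ge\varepsilon$ requires $d^2/(\varepsilon(\log d)^{O(1)})$ copies, and $O(d^2\log^2(d/\varepsilon)/\varepsilon)$ copies suffice.*

Nearly quadratic lower bounds were recently proved for estimating the spectrum and the entropy of a state [FOW26, Wan26]. Hardness of estimation does not by itself make testing for zero hard. Classically, estimating entropy takes nearly linearly many samples [WY16], and yet the sublinear tester of [CDKS18] exists.

Our last result shows that only the conditioning system incurs a quadratic cost.

**Theorem 1.4.** *There is a tester for $\mathcal T(d_A,d_B,d_C,\varepsilon)$ with sample complexity*
$$O\!\left(\frac{d_A\,d_B^2\,d_C}{\varepsilon^2}\sqrt{\log\frac{2d_Ad_Bd_C}{\varepsilon}}\right).$$

Three special cases help to read this bound.

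- For bounded $d_A,d_C\ge2$, it is tight up to logarithms by Theorem 1.2.
- For $d_B=1$ the problem is independence testing, and the bound is again tight up to logarithms [Yu19].
- For $d_A=d_B=d_C=d$ it is $\widetilde O(d^4/\varepsilon^2)$, against $d^6/\varepsilon^2$ for tomography.

The first two cases show that no exponent can be lowered. We do not claim that the bound is tight when all three dimensions grow, and the tester is not computationally efficient.

### 1.3 Our Techniques

#### 1.3.1 General Conditional Independence Tester

Every Markov chain comes with a decomposition $B=\bigoplus_jL_j\otimes R_j$. Given the decomposition, we can exchange the parts $R_jC$ between copies and test whether the state has changed. Up to a negligible error there are $e^K$ decompositions, with $K=\widetilde O(d_B^2)$. They can all be tried on the same copies if each test has soundness error about $e^{-K}$.

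Repeating a closeness tester would cost a factor $K$. We reduce this factor to $\sqrt K$, in the spirit of classical high-probability testing [DGK+21]. We first learn and remove the large eigenvalues, as in flattening [DK16] and in the bucketing step of [PSTW26]. We then measure a nonnegative observable whose expectation is bounded by an explicit Wishart integral.

#### 1.3.2 Sample Complexity Lower Bounds

The classical tester exists because every stratum satisfies $p_{00}p_{11}=p_{01}p_{10}$. When $B$ is quantum, these four numbers become matrices $L_a\otimes R_c$, and such matrices satisfy *no* common polynomial identity. We prove a quantitative form of this fact. It implies that the traces of all short words in the four matrices can be moved in any direction by slightly perturbing a suitable Markov chain.

Starting from a maximally dependent state, we add such perturbed chains at geometrically growing scales. They have small total mass, and they make all traces of length $O(\log d)$ agree with those of a true Markov chain. A second, explicit construction gives the factor $1/\varepsilon^2$.

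It remains to show that matching traces implies indistinguishability. Moment matching is standard for distributions [Val11, WY16], and [FOW26] use it for spectra. Our matrices do not commute, and we use a different argument. A block is cancelled by adding its multiples by roots of unity. The result is not a state, but the acceptance probability of a tester is a polynomial and can still be evaluated on it.

### 1.4 Organization

Section 2 collects basic facts. Section 3 gives the closeness tester, and Section 4 uses it to prove Theorem 1.4. Section 5 proves the moment-matching theorem, and Section 6 constructs the hard instances for Theorem 1.2. Appendix A proves Theorem 1.3.

## 2 Preliminaries and Basic Facts

**Notation.** We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. The norm $\|T\|_{(r)}$ is the Euclidean norm of the $r$ largest singular values of $T$. The maximally mixed state on any system is denoted by $u$.

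### 2.1 Conditional Independence

**Fact 2.1 ([HJPW04]).** *A state $\omega$ is a Markov chain if and only if, for some decomposition $B=\bigoplus_jL_j\otimes R_j$ and some probabilities $p_j\ge0$,*
$$\omega=\bigoplus_jp_j\,\omega_{AL_j}\otimes\omega_{R_jC}.$$

If a state is block diagonal in $B$, its conditional mutual information is the weighted average of the values on the blocks. Local channels on $A$ and $C$ preserve $\mathcal M$, so lower bounds for $d_A=d_C=2$ extend to larger $d_A,d_C$.

**Fact 2.2 ([Win16]).** *If $d_{\rm tr}(\rho,\mathcal M)\le\varepsilon$, then $I(A:C|B)_\rho\le4\varepsilon\log_2d_A+2(1+\varepsilon)h_2(\frac{\varepsilon}{1+\varepsilon})$, where $h_2$ is the binary entropy.*

For $d_A=2$ and $\varepsilon=1/20$, the right side is less than $0.8$.

### 2.2 The Symmetric Group

The group $S_N$ acts on $(\mathbb C^D)^{\otimes N}$ by permuting registers. Let $\Pi_\lambda$ project onto the isotypic component of the Young diagram $\lambda$. The box $b$ in row $i$ and column $j$ has content $\mathrm{ct}(b)=j-i$.

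The Jucys–Murphy elements $J_i=\sum_{j<i}(j\,i)$ commute, and their eigenvalues in the representation $\lambda$ are contents of boxes of $\lambda$. The element
$$\prod_{i=1}^N(x+J_i)=\sum_{\pi\in S_N}x^{\mathrm{cyc}(\pi)}\pi \tag{1}$$
is central and acts on $\lambda$ as $\prod_{b\in\lambda}(x+\mathrm{ct}(b))$. See [OV96].

For an integer $L\ge1$, and on any number of registers, set
$$F_L:=\prod_i(1-J_i/L).$$
This operator is positive on components with $\lambda_1\le L$ and zero on the others. Let $F_L^+$ be its pseudo-inverse. By (1) and the exponential formula, every $D\times D$ matrix $X$ satisfies
$$\sum_{N\ge0}\frac1{N!}\operatorname{tr}(F_LX^{\otimes N})=\det(I+X/L)^L. \tag{2}$$

### 2.3 Technical Facts on Wishart Matrices

Let $W_L$ be the random positive $D\times D$ matrix with density $Z_L^{-1}\det(W)^Le^{-\operatorname{tr}W}$. It is distributed as $GG^\dagger$, where $G$ is a $D\times(L+D)$ standard complex Gaussian matrix. A change of variables gives, for $T>0$,
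$$\int_{W>0}\det(W)^Le^{-\operatorname{tr}TW}\,dW=Z_L\det(T)^{-(L+D)}. \tag{3}$$

**Fact 2.3.** *If $\lambda_1\le L$, then $\mathbb E[\Pi_\lambda(LW_L^{-1})^{\otimes N}]=\Pi_\lambda F_L^+$.*

*Proof.* By Schur's lemma, the left side is $\Pi_\lambda$ times $L^N\,\mathbb E s_\lambda(W_L^{-1})/s_\lambda(I)$, where $s_\lambda$ is the Schur polynomial. We have $\det(W)^Ls_\lambda(W^{-1})=s_\kappa(W)$ with $\kappa_i=L-\lambda_{D+1-i}$. The gamma integral of the positive cone [FK94] states that
$$\int_{W>0}s_\kappa(W)e^{-\operatorname{tr}W}dW=c_D\,s_\kappa(I)\prod_i(\kappa_i+D-i)!,$$
where $c_D$ depends only on $D$. Dividing by the case $\lambda=\emptyset$ shows that the scalar is $L^N\prod_{b\in\lambda}(L-\mathrm{ct}(b))^{-1}$. ∎

## 3 Closeness Tester: Exponentially Small Soundness Error

This section proves the following theorem.

**Theorem 3.1.** *Let $1\le K\le D^2$ and $0<\varepsilon\le1$. There is a test on $O(D\sqrt K/\varepsilon^2)$ copies of two unknown states $\rho,\sigma$ on $\mathbb C^D$ that accepts with probability at least $0.95$ if $\rho=\sigma$, and with probability at most $e^{-K}$ if $\|\rho-\sigma\|_1\ge\varepsilon$.*

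### 3.1 Learning the Large Eigenvalues

We use the reduction from mixed-state to pure-state tomography of [PSTW25].

**Lemma 3.2.** *From $m$ copies of $\rho$ one can produce a $D\times D$ matrix $\hat\psi$ with the following property. There is a random matrix $\psi$ with $\psi\psi^\dagger=\rho$ such that, for every $r\le D$ and $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|\hat\psi-\psi\|_{(r)}=O\big(\sqrt{(rD+t)/m}\big).$$

*Proof.* There is a channel that turns $\rho^{\otimes m}$ into $m$ copies of a single uniformly random purification $\psi\in\mathbb C^D\otimes\mathbb C^D$ [TWZ25]. View $\psi$ as a matrix. Apply Hayashi's measurement [Hay98], which returns a unit vector $v$ with density proportional to $|\langle v,\psi\rangle|^{2m}$. Let $z$ be $v$ times the square root of an independent $\mathrm{Gamma}(m+D^2)$ variable, and output $\hat\psi=z/\sqrt m$.

The density of $z$ is proportional to $|\langle z,\psi\rangle|^{2m}e^{-\|z\|_2^2}$. After absorbing a phase into $\psi$, we thus have $z=g\psi+\xi$. Here $g$ is distributed as the length of a standard Gaussian vector in $\mathbb C^{m+1}$, and $\xi$ is a standard Gaussian matrix projected orthogonally to $\psi$. Now $|\mathbb Eg-\sqrt m|=O(1)$ and $\mathbb E\|\xi\|_{(r)}\le\sqrt r\,\mathbb E\|\xi\|=O(\sqrt{rD})$. Both $g$ and $\|\xi\|_{(r)}$ are $1$-Lipschitz functions of Gaussian vectors, so Gaussian concentration gives the claim. ∎

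### 3.2 From Flattening to a Statistic

For a large absolute constant $\beta$, set
$$h=\lceil\sqrt K\rceil\le D,\qquad n=2\lceil\beta D/\varepsilon^2\rceil,\qquad m=nh,\qquad r=\min(D,32h).$$

**Algorithm 1 (TestCloseness).**

1. Apply Lemma 3.2 to $m$ copies each of $\rho$ and $\sigma$, obtaining $\hat\psi$ and $\hat\phi$. Let $P$ project onto the top $r$ left singular vectors of $\hat\psi$, and let $Q=I-P$.
2. Reject if $\|P(\hat\psi\hat\psi^\dagger-\hat\phi\hat\phi^\dagger)\|_1>0.06\,\varepsilon$.
3. Take independent $\mathrm{Poisson}(m)$ numbers of fresh copies of $\rho$ and $\sigma$, rejecting if either number exceeds $2m$. Measure each copy with $\{P,Q\}$, and keep those with outcome $Q$.
4. Measure the observable $E=(F_n\otimes F_n)F_{2n}^+$. The two factors $F_n$ act on the kept copies of $\rho$ and of $\sigma$ respectively, and $F_{2n}^+$ acts on all kept copies. Accept if the outcome is at least $e^{-400h^2}$, and reject otherwise.

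Since $F_{2n}$ is central, $E\ge0$. We also write $E$ for the measured outcome. Put $X=mQ\rho Q$ and $Y=mQ\sigma Q$. Ignoring the cap in Step 3, the state measured in Step 4 is
$$e^{-\operatorname{tr}(X+Y)}\bigoplus_{p,q\ge0}\frac{X^{\otimes p}\otimes Y^{\otimes q}}{p!\,q!}. \tag{4}$$

### 3.3 Analyzing $E$

**Lemma 3.3 (Soundness).** *In the state (4), for every $0\le s\le1/2$,*
$$\mathbb E[E]\le\exp\big(-s\|X-Y\|_1+3nDs^2\big).$$

*Proof.* The operator $F_nX^{\otimes p}\otimes F_nY^{\otimes q}$ is positive semidefinite. Express $F_{2n}^+$ by Fact 2.3 and drop the restriction $\lambda_1\le2n$, which can only increase the expectation. With $W=W_{2n}$, equation (2) gives
$$\mathbb E[E]\le e^{-\operatorname{tr}(X+Y)}\,\mathbb E\big[\det(I+2W^{-1}X)^n\det(I+2W^{-1}Y)^n\big].$$
The last expectation equals
$$Z_{2n}^{-1}\int_{W>0}\det(W+2X)^n\det(W+2Y)^ne^{-\operatorname{tr}W}dW .$$
For $T>0$, shifting $W$ by $2X$, enlarging the domain of integration and using (3) gives
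$$Z_{2n}^{-1}\int_{W>0}\det(W+2X)^{2n}e^{-\operatorname{tr}TW}dW\le e^{2\operatorname{tr}TX}\det(T)^{-(2n+D)} .$$
Choose a Hermitian $V$ with $V^2=I$ and $\operatorname{tr}V(X-Y)=\|X-Y\|_1$. Apply Cauchy–Schwarz, with $T=I-sV$ for $X$ and $T=I+sV$ for $Y$. We obtain
$$\mathbb E[E]\le e^{-s\|X-Y\|_1}(1-s^2)^{-D(2n+D)/2}.$$
The lemma follows from $n\ge D$ and $-\ln(1-s^2)\le2s^2$. ∎

**Lemma 3.4 (Completeness).** *If $X=Y$ and $\|X\|\le n/8$, then in the state (4) we have $E\ge e^{-400h^2}$ with probability at least $0.98$.*

*Proof.* When $X=Y$, we may generate (4) as follows. Draw $N$ registers in the state $e^{-2\operatorname{tr}X}\bigoplus_N(2X)^{\otimes N}/N!$, and split them into two groups using independent uniform signs $\chi_1,\dots,\chi_N$. We may measure the Young diagram $\lambda$ of all $N$ registers first, since this commutes with $E$.

Let $L=n/2$. The projector onto $\lambda_1\le L$ is $F_LF_L^+$. By Fact 2.3, equation (2) and a shift of the integration variable,
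$$\Pr[\lambda_1\le L]=e^{-2\operatorname{tr}X}\,\mathbb E\det(I+2W_L^{-1}X)^L=\Pr[W_L>2X].$$
(For scalar $X$ this is an identity of Tracy and Widom [TW01].) We have $\|2X\|\le L/2$ and $L\ge\beta D$. The standard bound on the least singular value of a Gaussian matrix therefore makes this probability at least $0.99$.

Now fix $N$ and $\lambda$ with $\lambda_1\le n/2$. On the group algebra of $S_N$, the conditional state is the normalized trace $\overline{\operatorname{tr}}$ of the representation $\lambda$. Let
$$J_i'=\sum_{j<i}\tfrac{1+\chi_i\chi_j}{2}\,(j\,i),\qquad G_i=1-\frac{J_i}{2n},\qquad G_i'=1-\frac{J_i'}{n}.$$
The $J_i'$ are the Jucys–Murphy elements of the two groups. They commute with one another, and each is conjugate in $S_N$ to some $J_l$. Hence $G_i,G_i'\ge1/2$, and
$$\ln E=\sum_i(\ln G_i'-\ln G_i),\qquad \Delta_i:=G_i'-G_i=-\frac1{2n}\sum_{j<i}\chi_i\chi_j\,(j\,i).$$
Write $R_i=(G_i+t)^{-1}$ and $R_i'=(G_i'+t)^{-1}$. The resolvent identity gives
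$$\ln G_i'-\ln G_i=\int_0^\infty R_i\Delta_iR_i\,dt-\int_0^\infty R_i\Delta_iR_i'\Delta_iR_i\,dt .$$

The first integrals sum to $\sum_{j<i}\chi_i\chi_jT_{ij}$, where $T_{ij}$ does not depend on the signs and $\|T_{ij}\|\le1/n$. The products $\chi_i\chi_j$ are orthonormal, so this sum has expected normalized trace norm at most $N/n$.

The second integral is positive semidefinite. Its normalized trace is at most $2\,\overline{\operatorname{tr}}\Delta_i^2$, which has mean $(i-1)/(2n^2)$. Therefore
$$\mathbb E\big[\,|\ln E|\ \big|\ N,\lambda\big]\le\frac Nn+\frac{N^2}{4n^2}.$$
The variable $N$ is Poisson with mean at most $2nh$, so the right side has mean at most $4h^2$. Markov's inequality finishes the proof. ∎

### 3.4 Completing the Proof

For any matrices $T,T'$ and any projector $P$ of rank $r$, we have $\|PTT'^\dagger\|_1\le\|T\|_{(r)}\|T'\|_{(r)}$. Apply Lemma 3.2 with $t=K+6$, noting that $rD+t=O(hD)$. If $\beta$ is large, then except with probability $2e^{-K-6}$ both estimates have $\|\cdot\|_{(r)}$-error at most $\varepsilon/100$. In that case
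$$\|P(\hat\psi\hat\psi^\dagger-\rho)\|_1\le0.03\,\varepsilon,\qquad\|P(\hat\phi\hat\phi^\dagger-\sigma)\|_1\le0.03\,\varepsilon. \tag{5}$$

Suppose that $\rho=\sigma$. Under (5), Step 2 does not reject. Lemma 3.2 with rank $1$ and $t=6$ gives $\|\hat\psi-\psi\|\le\frac12(32h)^{-1/2}$, except with probability $e^{-6}$. Either $Q=0$, or $r=32h$ and the $(r+1)$-st singular value of $\psi$ is at most $(32h)^{-1/2}$. In both cases
$$\|Q\psi\|\le(32h)^{-1/2}+2\|\hat\psi-\psi\|\le(8h)^{-1/2}.$$
Thus $\|X\|\le n/8$ and Lemma 3.4 applies. The cap in Step 3 is exceeded with probability at most $0.01$, so the algorithm accepts with probability at least $0.95$.

Suppose that $\|\rho-\sigma\|_1\ge\varepsilon$, that (5) holds, and that Step 2 does not reject. Then $\|P(\rho-\sigma)\|_1\le0.12\,\varepsilon$, and so $\|X-Y\|_1\ge m\varepsilon/2$. Lemma 3.3 with $s=h\varepsilon/(12D)$ gives
$$\mathbb E[E]\le\exp\big(-nh^2\varepsilon^2/(48D)\big)\le e^{-\beta h^2/24}.$$
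The cap only adds rejections. By Markov's inequality, the total acceptance probability is at most $2e^{-K-6}+e^{400h^2-\beta h^2/24}\le e^{-K}$. This proves Theorem 3.1. ∎

## 4 The General Conditional Independence Tester

We now prove Theorem 1.4. Let $D=d_Ad_Bd_C$ and $K=\beta' d_B^2\log(2D/\varepsilon)$, for a large constant $\beta'$. We need a tester that uses $O(D\sqrt K/\varepsilon^2)$ copies. If $K>D^2$, tomography is such a tester, so assume $K\le D^2$.

### 4.1 A Test for Any Given Decomposition

A *frame* $\theta$ is a decomposition $B=B_0\oplus\bigoplus_{j\ge1}L_j\otimes R_j$. The summand $B_0$ will hold the blocks of small mass. Let $P_j$ be the projectors onto the summands, let $p_j=\operatorname{tr}(P_j\rho)$, and let $\rho^j=P_j\rho P_j/p_j$. Define
$$\rho'=(I-P_0)\rho(I-P_0)+p_0u,\qquad\sigma'=\sum_{j\ge1}p_j\,\rho^j_{AL_j}\otimes\rho^j_{R_jC}+p_0u .$$
One copy of $\rho$ yields one copy of $\rho'$. Let $M$ be a large constant times $D\sqrt K/\varepsilon^2$.

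**Algorithm 2 (TestFrame).**

1. Use $O(K/\varepsilon^2)$ copies to distinguish $p_0\le\varepsilon^2/32$ from $p_0>\varepsilon^2/16$ with error at most $e^{-K}$. Reject if the second case is reported.
2. Measure the label $j$ on $4M$ copies, and store them as a reservoir.
3. Repeat $M$ times: measure the label of a fresh copy. If it is $0$, output $u$. If it is $j\ge1$, output the part $AL_j$ of this copy together with the part $R_jC$ of an unused reservoir copy with label $j$. Reject if there is no such copy.
4. Run Algorithm 1 on these outputs and on fresh copies of $\rho'$.

**Lemma 4.1.** *(a) If $d_{\rm tr}(\rho,\mathcal M)\ge\varepsilon$, then for every frame Algorithm 2 accepts with probability at most $e^{-K}$. (b) If $\rho\in\mathcal M$, then for some frame it accepts with probability at least $0.93$.*

*Proof.* With an infinite reservoir, Step 3 would output exactly $\sigma'^{\otimes M}$. The finite reservoir only adds rejections.

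(a) If $p_0>\varepsilon^2/16$, Step 1 gives the bound. Otherwise, note that $(\sigma'-p_0u)/(1-p_0)$ is a Markov chain by Fact 2.1. The gentle measurement inequality then gives $\|\rho'-\sigma'\|_1\ge2\varepsilon-2\sqrt{p_0}-p_0\ge\varepsilon$, and Theorem 3.1 applies.

(b) Take the decomposition of Fact 2.1, and merge into $B_0$ all blocks of mass less than $\varepsilon^2/(32d_B)$. Then $p_0\le\varepsilon^2/32$ and $\rho'=\sigma'$. For every remaining label, $Mp_j$ is at least a large constant times $d_B$. By Chernoff and union bounds, the reservoir runs out with probability at most $0.01$. ∎

### 4.2 Completing the Proof

Algorithm 2 uses $m=O(D\sqrt K/\varepsilon^2)=O(D^2/\varepsilon^2)$ copies. Let $0\le E_\theta\le I$ be its acceptance operator.

A frame is specified by a list of dimensions and a unitary on $B$. Restrict the unitary to a net of radius $1/(100m)$ in operator norm. This leaves at most $(d_B+1)^{2d_B+1}\,O(m)^{2d_B^2}\le e^K/300$ frames. Rounding to the net changes acceptance probabilities by at most $0.02$.

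We combine the tests as in the quantum OR lemma [HLM17]. Let $\Pi$ project onto the eigenspaces of $\sum_\theta E_\theta$ with eigenvalue at least $1/100$, where the sum runs over the net. The tester measures $\Pi$ on $\Omega=\rho^{\otimes m}$.

If $\rho$ is $\varepsilon$-far from $\mathcal M$, then $\operatorname{tr}\Pi\Omega\le100\sum_\theta\operatorname{tr}E_\theta\Omega\le1/3$. If $\rho\in\mathcal M$, then some $\theta$ in the net satisfies
$$\sqrt{0.9}\le\|E_\theta^{1/2}\Omega^{1/2}\|_2\le\|\Pi\Omega^{1/2}\|_2+\|E_\theta^{1/2}(I-\Pi)\Omega^{1/2}\|_2\le\sqrt{\operatorname{tr}\Pi\Omega}+0.1 .$$
Hence $\operatorname{tr}\Pi\Omega\ge2/3$, which proves Theorem 1.4. ∎

## 5 Matching the Moments of Noncommuting Matrices

From now on $A$ and $C$ are classical bits. Let $\Sigma=\{0,1\}^2$. A *tuple* of size $R$ is a family $\sigma=(\sigma_z)_{z\in\Sigma}$ of complex $R\times R$ matrices. It is *positive* if all four matrices are positive semidefinite. Direct sums of tuples are taken letter by letter, and $\mathbf 1_n$ is the tuple of four $n\times n$ identity matrices. Put $\operatorname{tr}\sigma=\sum_z\operatorname{tr}\sigma_z$ and
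$$\rho[\sigma]=\frac1{\operatorname{tr}\sigma}\sum_{a,c}|a\rangle\langle a|\otimes\sigma_{ac}\otimes|c\rangle\langle c| .$$
A positive tuple is *Markov* if $\rho[\sigma]\in\mathcal M$. For a word $w=z_1\cdots z_j$, let $\sigma_w=\sigma_{z_1}\cdots\sigma_{z_j}$. For $j\ge1$, we call $p_w(\sigma)=\operatorname{tr}\sigma_w$ a *moment of length $j$*.

**Theorem 5.1.** *Let $\sigma^0,\sigma^1$ be positive tuples of size $R$ with the same moments of length at most $k$, and with $\|\sigma^b_z-I\|\le L$ for all $b,z$. Let $d=NR+n$ with $n\ge(k+1)R$, and set*
$$\rho^b=\rho\big[(\sigma^b)^{\oplus N}\oplus\mathbf 1_n\big].$$
*Let $U$ be a Haar-random unitary on $B$. If $m\le n^2/(5000L^2d^{4/k})$, then the average acceptance probabilities of any $m$-copy test on $U\rho^0U^\dagger$ and on $U\rho^1U^\dagger$ differ by at most $1/20$.*

Fix an acceptance operator $0\le T\le I$. For any tuple $\sigma$ of size $d$ with nonzero trace, positive or not, define
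$$f(\sigma)=\mathbb E_U\operatorname{tr}\big(T\,(U\rho[\sigma]U^\dagger)^{\otimes m}\big).$$
This function is invariant under unitary conjugation of $\sigma$.

### 5.1 Perturbations with Vanishing Moments

**Lemma 5.2.** *Let $\nu$ be a positive tuple of size $d-n$. Let $H$ be a complex tuple of size $n$, with $\|H_z\|\le L$, whose moments of length at most $k$ all vanish. If $\vartheta:=emL^2n^{2/k}/n^2\le1/2$, then*
$$\big|f(\nu\oplus(\mathbf 1_n+H))-f(\nu\oplus\mathbf 1_n)\big|\le\vartheta^{k/2}.$$

*Proof.* Both tuples have the same trace $Z\ge4n$. Let $\tau=\rho[\nu\oplus\mathbf 1_n]$. For a Haar-random $V\in U(n)$, let
$$\kappa_V=\rho[\nu\oplus(\mathbf 1_n+VHV^\dagger)]-\tau .$$
By invariance of $f$, it suffices to bound the trace norm of $\Delta=\mathbb E(\tau+\kappa_V)^{\otimes m}-\tau^{\otimes m}$.

The operator $\kappa_V$ is traceless, and it is supported on a subspace on which $\tau=I/Z$. Hence $\Delta=\Delta'(\tau^{1/2})^{\otimes m}$, where
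$$\Delta'=\sum_{\emptyset\ne S\subseteq[m]}Z^{|S|/2}\,\mathbb E[\kappa_V^{\otimes S}]\otimes(\tau^{1/2})^{\otimes[m]\setminus S}.$$
The summands are orthogonal, because $\operatorname{tr}(\kappa_V\tau^{1/2})=0$. By Hölder's inequality,
$$\|\Delta\|_1^2\le\|\Delta'\|_2^2=\sum_{j\ge1}\binom mjZ^{-j}\sum_{z\in\Sigma^j}\Big\|\mathbb E\bigotimes_{i=1}^jVH_{z_i}V^\dagger\Big\|_2^2. \tag{6}$$

By Schur–Weyl duality, the expectation in (6) is the orthogonal projection of $\bigotimes_iH_{z_i}$ onto the span of the permutation operators. By (1), the nonzero eigenvalues of the Gram matrix of these operators are $\prod_{b\in\lambda}(n+\mathrm{ct}(b))$, for diagrams $\lambda$ with at most $n$ rows. A column of height $l$ contributes at least $n(n-1)\cdots(n-l+1)\ge(n/e)^l$ to this product. So all nonzero eigenvalues are at least $(n/e)^j$, even when $j>n$. It follows that
$$\Big\|\mathbb E\bigotimes_iVH_{z_i}V^\dagger\Big\|_2^2\le(e/n)^j\sum_{\pi\in S_j}\Big|\operatorname{tr}\Big(\pi\bigotimes_iH_{z_i}\Big)\Big|^2 .$$

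The last trace is a product of moments of $H$, one for each cycle of $\pi$. It vanishes unless every cycle is longer than $k$, and in that case its modulus is at most $n^{j/k}L^j$. Substituting into (6),
$$\|\Delta\|_1^2\le\sum_{j>k}\Big(\frac{4emL^2n^{2/k}}{nZ}\Big)^j\le\sum_{j>k}\vartheta^j\le\vartheta^k.\qquad∎$$

### 5.2 Completing the Proof

Let $H^b=\sigma^b-\mathbf 1_R$. The tuples $H^0$ and $H^1$ also have the same moments of length at most $k$. Let $\zeta$ be a primitive $(k+1)$-st root of unity, and define
$$G=\bigoplus_{i=1}^k\zeta^iH^0 .$$
For $1\le|w|\le k$ we have $p_w(G)=-p_w(H^0)$. Thus both $H^0\oplus G$ and $H^1\oplus G$, padded with zeros to size $n$, are admissible perturbations in Lemma 5.2.

We replace the $N$ blocks one at a time. Let $\nu$ be the direct sum of the other $N-1$ blocks at some step. Add $H^1\oplus G$ to the last summand of $\nu\oplus\sigma^0\oplus\mathbf 1_n$. Add $H^0\oplus G$ to the last summand of $\nu\oplus\sigma^1\oplus\mathbf 1_n$. Up to a permutation of the basis, both results equal
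$$\nu\oplus\sigma^0\oplus\sigma^1\oplus(\mathbf 1_{kR}+G)\oplus\mathbf 1_{n-(k+1)R}.$$
So one replacement changes $f$ by at most $2\vartheta^{k/2}$. The bound on $m$ gives $\vartheta\le d^{-2/k}/1600$, and the total change is at most $2N/(40d)\le1/20$. This proves Theorem 5.1. ∎

## 6 Sample Complexity Lower Bounds: The Case of Binary $A,C$

Unitaries on $B$ preserve $\mathcal M$, the distance to $\mathcal M$, and $I(A:C|B)$. To apply Theorem 5.1, it therefore suffices to find a Markov tuple and a far-from-Markov tuple with matching moments. We use a different pair in each of two regimes.

### 6.1 First Lower Bound Regime: Constant $\varepsilon$

**Proposition 6.1.** *For all large $d$ there are states $\rho^0,\rho^1$, with classical bits $A,C$ and $d_B=d$, such that $\rho^0\in\mathcal M$ and $I(A:C|B)_{\rho^1}\ge0.99$. After a Haar-random unitary on $B$, no test on $d^2/(\log d)^{\gamma}$ copies distinguishes them with advantage more than $1/20$. Here $\gamma$ is an absolute constant.*

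The first step is a quantitative proof that Markov tuples satisfy no polynomial identity.

**Lemma 6.2.** *For every $k\ge1$ there is a Markov tuple $\mu$ of size $2^{O(k)}$, with $I/32\le\mu_z\le I$, such that all complex coefficients $(g_w)_{0\le|w|\le k}$ satisfy*
$$\Big\|\sum_wg_w\mu_w\Big\|\ge2^{-O(k)}\max_w|g_w| .$$

*Proof.* For a string $\alpha\in\{0,1\}^k$ and a bit $a$, define a matrix on $\mathbb C^{k+1}$ by
$$L^\alpha_a=\frac12I+\frac18\sum_{i:\ \alpha_i=a}\big(|i-1\rangle\langle i|+|i\rangle\langle i-1|\big).$$
Its spectrum lies in $[1/4,3/4]$. A walk from $0$ to $j$ in $j$ steps must always move to the right. Hence $\langle0|L^\alpha_{a_1}\cdots L^\alpha_{a_j}|j\rangle$ equals $8^{-j}$ if $a_1\cdots a_j$ is a prefix of $\alpha$, and it equals $0$ otherwise.

For $\alpha,\alpha'\in\{0,1\}^k$, the tuple $\nu=\nu^{\alpha,\alpha'}$ given by $\nu_{ac}=L_a^\alpha\otimes L_c^{\alpha'}$ is Markov by Fact 2.1. Let $t_i=\frac12+\frac i{2k}$, and define
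$$\mu=\bigoplus_{\alpha,\alpha'}\ \bigoplus_{i=0}^kt_i\,\nu^{\alpha,\alpha'}.$$

Fix a word $v$ of length $j\le k$. Choose $\alpha$ and $\alpha'$ extending its sequences of first and second bits. The polynomial
$$t\mapsto\sum_wg_w\,t^{|w|}\,\langle0,0|\nu_w|j,j\rangle$$
has degree at most $k$, and its coefficient of $t^j$ is $64^{-j}g_v$. At each $t_i$ its modulus is at most $\|\sum_wg_w\mu_w\|$. By Lagrange interpolation, each of its coefficients is at most this norm times
$$\sum_{i=0}^k\frac{2^k(2k)^k}{i!\,(k-i)!}\le(8e)^k.\qquad∎$$

Let $\mathcal V_k$ be the real vector space of complex families $(q_w)_{1\le|w|\le k}$ that are unchanged by cyclic shifts of $w$ and are conjugated by reversal of $w$. The moments of any Hermitian tuple form a vector in $\mathcal V_k$. The next lemma says that the moment vector of $\mu$ can be moved in every direction.

**Lemma 6.3.** *There is an absolute integer constant $b\ge2$ with the following property. The tuple $\mu$ of Lemma 6.2 has size at most $b^k$. For every $q\in\mathcal V_k$ with $\max_w|q_w|\le b^{-k}$, there is a tuple $\mu'$ of the same size, with $0\le\mu'_z\le2I$, such that*
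$$p_w(\mu')=p_w(\mu)+q_w\qquad(1\le|w|\le k).$$

*Proof.* Consider the moment map $p$ from Hermitian tuples to $\mathcal V_k$, with Euclidean norms on both sides. For $g\in\mathcal V_k$, the function $\sum_w\overline{g_w}\,p_w$ is real. By cyclic invariance, its gradient at $\mu$ has $z$-component
$$\sum_{0\le|v|<k}(|v|+1)\,\overline{g_{zv}}\,\mu_v .$$
There are $2^{O(k)}$ words, so Lemma 6.2 shows that this gradient has norm at least $s\|g\|_2$, for some $s=2^{-O(k)}$. Hence the derivative of $p$ at $\mu$ has a right inverse $\mathcal R$ of norm at most $1/s$.

On tuples of operator norm at most $2$, the second derivative of each $p_w$ has norm at most $k^22^k$. So the second derivative of $p$ has norm at most some $\Lambda=2^{O(k)}$. Let $\varrho=\min(s^2/(2\Lambda),\,s/32)$, and consider the map
$$y\mapsto y+q-\big(p(\mu+\mathcal Ry)-p(\mu)\big)$$
on the ball $\|y\|_2\le\varrho$ in $\mathcal V_k$. Its derivative has norm at most $\Lambda\varrho/s^2\le1/2$. If $b$ is large, then $\|q\|_2\le\varrho/2$, so the map sends the ball to itself and has a fixed point $y$. Take $\mu'=\mu+\mathcal Ry$. Since $\|\mathcal Ry\|_2\le1/32$, we have $0\le\mu_z'\le2I$. ∎

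Correcting all lengths at once with Lemma 6.3 would require matrices of norm $2^{\Theta(k)}$. We keep the norm polynomial in $k$ by correcting one dyadic range of lengths at a time.

Call the size-one tuples $(2,0,0,2)$ and $(0,2,2,0)$ *signal blocks*, with letters ordered as $00,01,10,11$. In a signal block, $A$ is a uniform bit that determines $C$. Fix $\eta=1/1000$.

**Lemma 6.4.** *Let $k=2^S$ with $S\ge1$. There are positive tuples $\sigma^0,\sigma^1$, of a common size $R=2^{O(k)}$ and of norm $k^{O(1)}$, that have the same moments of length at most $k$. The tuple $\sigma^0$ is Markov. The tuple $\sigma^1$ is a direct sum of signal blocks and a remainder whose size and trace are at most $\eta$ times those of the signal blocks.*

*Proof.* We build two lists of blocks with positive weights. The moments of a list are the weighted sums of the moments of its blocks. Initially, list $0$ has two copies of $(1,1,1,1)$ and list $1$ has the two signal blocks, all with weight $1$. In both lists, every moment of length one equals $2$.

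Let $\Gamma=48b^4/\eta$, and set
$$k_s=2^s,\qquad y_s=\Gamma^s,\qquad\omega_s=\frac{\eta}{y_s(2b)^{k_s}} .$$
At stage $s=1,\dots,S$, take the tuple $\mu$ for length $k_s$. We add $y_s\mu$ to list $0$ and $y_s\mu'$ to list $1$, both with weight $\omega_s$. We claim that Lemma 6.3 provides a $\mu'$ that makes the two lists agree on all lengths up to $k_s$.

A block added at stage $s$ has norm at most $2y_s$. It adds at most $2y_s\omega_sb^{k_s}=2\eta\,2^{-k_s}$ to each moment of length one, and at most as much to the weighted size. These increments sum to at most $\eta$.

Before stage $s$, all moments of length one are therefore at most $3$, and all norms are at most $2y_{s-1}$. Let $q$ be the moment vector of list $0$ minus that of list $1$. Then
$$|q_w|\le6\,(2y_{s-1})^{|w|-1},$$
and by induction $q_w=0$ for $|w|\le k_s/2$. We need $p_w(\mu')-p_w(\mu)=q_w/(\omega_sy_s^{|w|})$ for $|w|\le k_s$. Lemma 6.3 provides this, because
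$$\frac{|q_w|}{\omega_sy_s^{|w|}}\le\frac6\eta\,(2b)^{k_s}\Big(\frac2\Gamma\Big)^{k_s/2}=\Big(\frac\eta6\Big)^{k_s/2-1}b^{-k_s}\le b^{-k_s}.$$

After stage $S$, divide all weights by $\omega_S$. They become integers, and we use them as multiplicities in a direct sum. The resulting tuples have size at most $3/\omega_S=2^{O(k)}$ and norm at most $2\Gamma^S=2k^{\log_2\Gamma}$. ∎

*Proof of Proposition 6.1.* Choose a power of two $k=\Theta(\log d)$ for which Lemma 6.4 gives $R\le\sqrt d$. Let $N=\lfloor(1-\eta)d/R\rfloor$. For large $d$, the number $n=d-NR$ lies in $[\eta d,2\eta d]$ and is at least $(k+1)R$. Theorem 5.1 applies with $L=(\log d)^{O(1)}$ and $d^{4/k}=O(1)$, and it gives the claimed indistinguishability.

The state $\rho^0$ is a direct sum of Markov chains, so it is a Markov chain. In $\rho^1$, the signal blocks occupy at least $(1-3\eta)d$ dimensions, with trace $4$ per dimension. The remainders and $\mathbf 1_n$ together have at most $4\eta$ times that trace. Each signal block has conditional mutual information $1$, so $I(A:C|B)_{\rho^1}\ge1-4\eta\ge0.99$. ∎

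### 6.2 Second Lower Bound Regime: $\varepsilon=O(1/\log^4d)$

**Proposition 6.5.** *There is a constant $c_0>0$ such that, for all large $d$ and all $\varepsilon\le c_0/\log^4d$, every tester for $\mathcal T(2,d,2,\varepsilon)$ uses $\Omega(d^2/(\varepsilon^2\log^4d))$ copies, even for classical $A,C$.*

Let $r=\lceil\log_2d\rceil$. On a path with $r$ vertices, consider the perfect state transfer Hamiltonian [CDEL04]
$$s=\frac1r\sum_{i=1}^{r-1}\sqrt{i(r-i)}\,\big(|i\rangle\langle i+1|+|i+1\rangle\langle i|\big).$$
The matrix $rs$ is the sum of the Pauli $X$ operators on $r-1$ qubits, restricted to the symmetric subspace. Hence $\|s\|\le1$ and
$$|\langle r|e^{its}|1\rangle|=|\sin(t/r)|^{r-1}. \tag{7}$$
Both instances are direct sums of two such paths. Each path carries the tuple
$$\sigma_{ac}=I+\delta\big(s+(-1)^ax+(-1)^cy\big),\qquad 0<\delta\le1/2,$$
where $x$ and $y$ are projectors onto sets of endpoints.

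**The yes-instance.**- On the first path, $x=|1\rangle\langle1|+|r\rangle\langle r|$ and $y=0$.
- On the second path, $x=0$ and $y=|1\rangle\langle1|+|r\rangle\langle r|$.

Each summand depends on only one of the two bits, so this tuple $\sigma^0$ is Markov.

**The no-instance.** On both paths, $x=|1\rangle\langle1|$ and $y=|r\rangle\langle r|$. Call this tuple $\sigma^1$.

The trace of a word of length at most $r$ in $s,x,y$ is a sum over closed walks, none of which reaches both ends of a path. The matrix $s$ is symmetric under reflection of the path, and each instance has two $x$-ends and two $y$-ends. Therefore $\sigma^0$ and $\sigma^1$ have the same moments of length at most $r$.

Apply Theorem 5.1 with $k=r$, $R=2r$, $N=\lfloor d/(4r)\rfloor$ and $L=2\delta$. Distinguishing the rotated states $\rho^0$ and $\rho^1$ takes $\Omega(d^2/\delta^2)$ copies. Proposition 6.5 then follows from the next lemma, with $\delta=2560r^2\varepsilon$.

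**Lemma 6.6.** *If $\delta\le1/(1280r^2)$, then $d_{\rm tr}(\rho^1,\mathcal M)\ge\delta/(2560r^2)$.*

*Proof.* Write $\rho=\rho^1$. Let $s,x,y$ now denote the direct sums over all $2N$ paths, extended by zero to $B$. For a state $\omega$, let $X_\omega=\operatorname{tr}_{AC}(Z_A\omega)$ and $Y_\omega=\operatorname{tr}_{AC}(Z_C\omega)$, where $Z=\mathrm{diag}(1,-1)$. Then
$$\rho_B=(I+\delta s)/d,\qquad X_\rho=\delta x/d,\qquad Y_\rho=\delta y/d .$$

Let $\omega$ be a Markov chain, decomposed as in Fact 2.1 with projectors $P_j$ summing to $I_B$. Put $\xi=\|\rho-\omega\|_1$. Define the unital channel
$$\mathcal E_L(T)=\bigoplus_j\operatorname{tr}_{R_j}(P_jTP_j)\otimes u_{R_j},$$
and define $\mathcal E_R$ symmetrically. The two channels commute. The range of $\mathcal E_L$ is an algebra $\mathcal A$, and the range of $\mathcal E_R$ is its commutant $\mathcal A'$. We will show that $x$, $y$ and $s$ are close to $\mathcal A$, $\mathcal A'$ and $\mathcal A+\mathcal A'$ respectively, unless $\xi$ is large.

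Let $e_j=\|P_j(\rho_B-\omega_B)P_j\|_1$ and $q_j=\operatorname{tr}P_j\rho_B$. Then $\sum_je_j\le\xi$ and $|p_j-q_j|\le e_j$. The spectrum of $\rho_B$ lies within $\delta/d$ of $1/d$, so $\|P_j\rho_BP_j-q_ju\|_1\le4\delta q_j$. Consequently
$$p_j\|\omega_{L_j}\otimes\omega_{R_j}-u\|_1\le2e_j+4\delta q_j\le4(e_j+\delta p_j).$$
Set $a_j=\|\omega_{L_j}-u\|_1$ and $b_j=\|\omega_{R_j}-u\|_1$. Taking partial traces, both $p_ja_j$ and $p_jb_j$ are at most $4(e_j+\delta p_j)$. So whenever $0\le\gamma_j\le2$ and $\sum_jp_j\gamma_j\le4(\xi+\delta)$,
$$\sum_jp_j\gamma_jb_j\le8\xi+16\delta(\xi+\delta)\le16(\xi+\delta^2). \tag{8}$$

We use (8) twice.

- With $\gamma_j=a_j$, the left side equals $\|(1-\mathcal E_L)(1-\mathcal E_R)\omega_B\|_1$.
- With $\gamma_j=\|\operatorname{tr}_A(Z_A\omega_{AL_j})\|_1$, we have $\sum_jp_j\gamma_j=\|X_\omega\|_1\le\xi+\delta$, and the left side equals $\|(1-\mathcal E_L)X_\omega\|_1$.

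The same bound holds for $\|(1-\mathcal E_R)Y_\omega\|_1$ by symmetry. Replacing $\omega$ by $\rho$ costs at most $4\xi$ in each bound. With $\zeta=\delta+\xi/\delta$, we conclude that the Hermitian matrices
$$x'=\mathcal E_Lx,\qquad y'=\mathcal E_Ry,\qquad s'=\mathcal E_Ls+\mathcal E_R(s-\mathcal E_Ls)$$
are within $20d\zeta$ of $x$, $y$ and $s$ in trace norm.

The matrix $s'$ is the sum of a Hermitian element of $\mathcal A$ and one of $\mathcal A'$. Hence $e^{its'}x'e^{-its'}$ lies in $\mathcal A$ and commutes with $y'$. Using $\|e^{its}-e^{its'}\|_1\le t\|s-s'\|_1$ and $\|x'\|,\|y'\|\le1$, we get, for all $t\ge0$,
$$\big\|[e^{its}xe^{-its},\,y]\big\|_1\le80(t+1)\,d\zeta .$$

By (7), there is a $t\in[0,\pi r/2]$ at which the transfer amplitude has modulus $1/\sqrt2$. At this time the commutator has trace norm exactly $1$ on each of the $2N\ge d/(4r)$ paths. Since $t+1\le2r$, we obtain $\zeta\ge1/(640r^2)$. The assumption on $\delta$ now gives $\xi\ge\delta/(1280r^2)$. ∎

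### 6.3 Completing the Proof

For $\varepsilon\le c_0/\log^4d$, Theorem 1.2 follows from Proposition 6.5. For $c_0/\log^4d<\varepsilon\le1/20$, use Proposition 6.1. Its state $\rho^1$ is $1/20$-far from $\mathcal M$ by Fact 2.2, and in this range $1/\varepsilon^2$ is polylogarithmic in $d$. This proves Theorem 1.2. ∎

## References

- [BOW19] C. Bădescu, R. O'Donnell, J. Wright. Quantum state certification. *STOC*, 2019.
- [CDEL04] M. Christandl, N. Datta, A. Ekert, A. J. Landahl. Perfect state transfer in quantum spin networks. *Phys. Rev. Lett.* 92, 2004.
- [CDKS18] C. L. Canonne, I. Diakonikolas, D. M. Kane, A. Stewart. Testing conditional independence of discrete distributions. *STOC*, 2018.
- [DGK+21] I. Diakonikolas, T. Gouleakis, D. M. Kane, J. Peebles, E. Price. Optimal testing of discrete distributions with high probability. *STOC*, 2021.
- [DK16] I. Diakonikolas, D. M. Kane. A new approach for testing properties of discrete distributions. *FOCS*, 2016.
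- [FK94] J. Faraut, A. Korányi. *Analysis on Symmetric Cones*. Oxford, 1994.
- [FO24] S. T. Flammia, R. O'Donnell. Quantum chi-squared tomography and mutual information testing. *Quantum* 8, 2024.
- [FOW26] M. Fanizza, R. O'Donnell, C. Wadhwa. Spectrum estimation is almost as hard as tomography. arXiv:2607.29680.
- [FR15] O. Fawzi, R. Renner. Quantum conditional mutual information and approximate Markov chains. *Commun. Math. Phys.* 340, 2015.
- [GY25] L. Gao, N. Yu. Sample optimal tomography of quantum Markov chains. arXiv:2209.02240.
- [Hay98] M. Hayashi. Asymptotic estimation theory for a finite-dimensional pure state model. *J. Phys. A* 31, 1998.
- [HHJ+17] J. Haah, A. W. Harrow, Z. Ji, X. Wu, N. Yu. Sample-optimal tomography of quantum states. *IEEE Trans. Inf. Theory* 63, 2017.
- [HJPW04] P. Hayden, R. Jozsa, D. Petz, A. Winter. Structure of states which satisfy strong subadditivity of quantum entropy with equality. *Commun. Math. Phys.* 246, 2004.
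- [HLM17] A. W. Harrow, C. Y.-Y. Lin, A. Montanaro. Sequential measurements, disturbance and property testing. *SODA*, 2017.
- [ILW08] B. Ibinson, N. Linden, A. Winter. Robustness of quantum Markov chains. *Commun. Math. Phys.* 277, 2008.
- [LP08] M. S. Leifer, D. Poulin. Quantum graphical models and belief propagation. *Ann. Phys.* 323, 2008.
- [OV96] A. Okounkov, A. Vershik. A new approach to representation theory of symmetric groups. *Selecta Math.* 2, 1996.
- [OW15] R. O'Donnell, J. Wright. Quantum spectrum testing. *STOC*, 2015.
- [OW16] R. O'Donnell, J. Wright. Efficient quantum tomography. *STOC*, 2016.
- [PSTW25] A. Pelecanos, J. Spilecki, E. Tang, J. Wright. Mixed state tomography reduces to pure state tomography. Preprint, 2025.
- [PSTW26] A. Pelecanos, J. Spilecki, E. Tang, J. Wright. The Keyl–Werner algorithm is not optimal for spectrum estimation. arXiv:2607.27117.
- [SST25] J. Seyfried, S. Sen, M. Tomamichel. Testing (conditional) mutual information. *COLT*, 2025.
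- [SST26] J. Seyfried, S. Sen, M. Tomamichel. On the power of adaptivity in testing quantum states in fidelity. arXiv:2609.08733.
- [TW01] C. A. Tracy, H. Widom. On the distributions of the lengths of the longest monotone subsequences in random words. *Probab. Theory Relat. Fields* 119, 2001.
- [TWZ25] E. Tang, J. Wright, M. Zhandry. Conjugate queries can help. Preprint, 2025.
- [Val11] P. Valiant. Testing symmetric properties of distributions. *SIAM J. Comput.* 40, 2011.
- [Wan26] Q. Wang. A unified complexity framework for quantum property testing. arXiv:2608.02600.
- [Win16] A. Winter. Tight uniform continuity bounds for quantum entropies. *Commun. Math. Phys.* 347, 2016.
- [WY16] Y. Wu, P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inf. Theory* 62, 2016.
- [Yu19] N. Yu. Quantum closeness testing: a streaming algorithm and applications. arXiv:1904.03218.

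## A Testing with Respect to Mutual Information

We prove the two bounds of Theorem 1.3.

**Lower bound.** Take the states of Proposition 6.1 in dimension $d-1$, and add a new basis vector $|\!\perp\rangle$ to $B$. With $p=\varepsilon/0.99$, replace each rotated state $\rho$ by
$$p\rho+(1-p)\,|0,\perp,0\rangle\langle0,\perp,0| .$$
The conditional mutual information is now either $0$ or at least $\varepsilon$. Simulating $m$ copies of the new state takes a $\mathrm{Binomial}(m,p)$ number of copies of $\rho$, which exceeds $20pm$ with probability at most $1/20$. An $m$-copy tester would thus distinguish the original ensembles with advantage at least $1/3-1/20$, using at most $20pm$ copies. Hence $m\ge d^2/(\varepsilon(\log d)^{O(1)})$.

**Upper bound.** Let $D=4d$. Let $\mathrm B$ be the Bures metric, given by $\mathrm B(\rho,\omega)^2=2-2\|\sqrt\rho\sqrt\omega\|_1$, and let $\mathrm{KL}$ be the quantum relative entropy. We use three known facts.

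1. An estimate $\hat\rho$ with $\mathrm B(\rho,\hat\rho)^2\le\gamma$ can be found with probability at least $2/3$ from $O(D^2\log(D/\gamma)/\gamma)$ copies [HHJ+17].
2. For every Markov chain $\omega$, we have $I(A:C|B)_\rho\le\mathrm{KL}(\rho\|\omega)$ [ILW08].
3. If $\omega\ge\lambda I$, then $\mathrm{KL}(\rho\|\omega)=O(\log(2/\lambda))\cdot\mathrm B(\rho,\omega)^2$ [FO24].

Compute $\hat\rho$, and accept if and only if $\mathrm B(\hat\rho,\omega)^2\le\gamma$ for some $\omega\in\mathcal M$. Assume that the estimate is accurate. Then Markov chains are accepted.

Conversely, suppose that we accept, and decompose $\omega$ as in Fact 2.1. Mix each $\omega_{AL_j}$ and each $\omega_{R_jC}$ with weight $\gamma$ of the maximally mixed state. Mix $(p_j)$ with weight $\gamma$ of the distribution $(\dim(L_j\otimes R_j)/d)_j$. The result is a Markov chain $\omega'$ with $\omega'\ge(1-\gamma)^3\omega$ and $\omega'\ge\gamma^3I/D$. The first inequality gives $\mathrm B(\omega,\omega')^2\le3\gamma$, so $\mathrm B(\rho,\omega')^2=O(\gamma)$. Facts 2 and 3 then give
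$$I(A:C|B)_\rho=O(\gamma\log(D/\gamma)).$$
This is less than $\varepsilon$ when $\gamma$ is a small constant times $\varepsilon/\log(D/\varepsilon)$, which proves Theorem 1.3. ∎
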